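\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem*{Main}{Theorem \ref{Main}}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Defn}[Theo]{Definition}

\newcommand{\rep}{{\rm rep}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Kac's theorem for infinite quivers]{Kac's theorem for locally finite dimensional representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a locally finite quiver without loops and let $k$ be an algebraically closed field. We determine the dimension vectors of all indecomposable locally finite dimensional representations of $Q$, including those of infinite support. They form a root system, defined by transfinite sequences of reflections and deletions of rays, which depends neither on the orientation nor on $k$. A real root belongs to exactly one indecomposable representation, and an imaginary root to infinitely many. As an application, a constant vector $n\ge2$ on a tree is a root if and only if the tree has uncountably many ends. In particular, the set of roots need not be Borel.
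\end{abstract}

\maketitle

\section{Introduction}

In this paper, $k$ is an algebraically closed field of any characteristic, and $Q=(Q_0,Q_1)$ is a connected locally finite quiver without loops. Multiple arrows and oriented cycles are allowed. All representations are locally finite dimensional, and $\rep(Q)$ is the category they form. Each of them is a direct sum of indecomposables, in an essentially unique way \cite{BC,GR}.

Paquette \cite{Pa} proved that an almost split sequence of locally finite dimensional modules ends in a finitely presented module and starts in a finitely co-presented one; see \v{S}aroch \cite{Sa} for modules over arbitrary rings. Continuing \cite{BLP}, he also found the possible shapes of the Auslander-Reiten components of $\rep(Q)$, for $Q$ strongly locally finite. His results show that, unless $Q$ is a star quiver, some indecomposables are out of reach of almost split sequences. They leave open what these indecomposables are.

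For a finite quiver, the basic answer to this question is Kac's theorem \cite{K1,K2}; see also \cite{KR}. The dimension vectors of the indecomposables are the positive roots, with one indecomposable for a real root and infinitely many for an imaginary root. For infinite quivers, Gallup and Sawin \cite{GS} proved the analogue of Gabriel's theorem: the indecomposables are determined by their dimension vectors exactly when $Q$ is a finite or infinite Dynkin quiver. Our aim is to prove the analogue of Kac's theorem, for every $Q$ as above.

\medskip

We first have to define the roots. A set $X$ of vertices is identified with the full subquiver it spans, and $\one_X$ is its indicator function. A \emph{vector} is any element $d$ of the product $\Z^{Q_0}$. With $e_i=\one_{\{i\}}$, put
$$(d,e_i)=2d(i)-\sum_{i-j}d(j),\qquad s_i(d)=d-(d,e_i)e_i,$$
where the sum runs over the arrows at $i$. A \emph{ray of $X$} with \emph{base} $b$ is a set $R=\{r_1,r_2,\ldots\}$ such that $b=r_0,r_1,r_2,\ldots$ are distinct vertices of $X$ and each $r_n$, $n\ge1$, lies on exactly two arrows of $X$, which join it to $r_{n-1}$ and $r_{n+1}$. Orientations play no role here. We consider two moves on a vector $d\ge0$.
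\begin{itemize}
\item \emph{Reflection.} If $(d,e_i)>0$ and $s_i(d)\ge0$, replace $d$ by $s_i(d)$.
\item \emph{Cut.} If $R$ is a ray of $\supp d$ with base $b$, and $d$ is constant on $R\cup\{b\}$, replace $d$ by $d-d(b)\one_R$.
\end{itemize}
Each move is undone by a linear map, which we call its \emph{letter}. The letter is $s_i$ for a reflection, and $\sigma_R:\mu\mapsto\mu+\mu(b)\one_R$ for a cut.

A \emph{reduction} of $d$ is a sequence $(d_\zeta)_{\zeta\le\xi}$ indexed by ordinals, with $d_0=d$, in which one makes a move at each successor and takes the pointwise limit at each limit ordinal. To recover $d(y)$ from $d_\zeta$, one starts with the linear form $\varphi(\mu)=\mu(y)$ and replaces $\varphi$ by $\varphi\circ\ell$ at each move, where $\ell$ is the letter. The reduction is \emph{finitary} if, for every vertex $y$, only finitely many moves change this form.

\begin{Defn}
The \emph{fundamental set} $\F$ consists of the non-zero vectors $c\ge0$ such that $(c,e_i)\le0$ for all $i$ and $\supp c$ is connected and has no ray. A vector is a \emph{root} if it has a finitary reduction to a vector $c$ which is some $e_i$ or lies in $\F$. The root is \emph{real} if $c=\one_T$ for a tree $T$ without multiple arrows, and \emph{imaginary} otherwise.
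\end{Defn}

For vectors of finite support, these are Kac's positive real and imaginary roots.

\begin{Main}
A vector $d$ is the dimension vector of an indecomposable object of $\rep(Q)$ if and only if it is a root. Up to isomorphism, there is exactly one such object if $d$ is real, and there are infinitely many if $d$ is imaginary.
\end{Main}

In particular, the answer is independent of the orientation and of $k$. The roots are pointwise limits of Kac's roots, but not every such limit is a root. In fact no Borel condition on $d$ can replace the transfinite definition; see Corollary \ref{Trees}.

The difficulty is that reflections at arbitrary vertices are not functorial, and that indecomposability is easily lost when infinitely many are performed. Section 2 gives a form of Kac's argument which leaves a representation unchanged outside one vertex. Section 3 studies infinite products of letters. Section 4 shows that dimension vectors of indecomposables are roots. The converse is proved for a special class of vectors on trees in Section 5, and in general, by means of coverings, in Section 6.

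\section{Basic facts}

Until Section 5, $Q$ need only be countable rather than connected. We write $S^+$ for the set $S$ together with its neighbours, and $\Z^X$ for the vectors supported in $X$. A \emph{path} is a sequence of distinct vertices in which consecutive ones are adjacent. A \emph{finite root} is a positive root in Kac's sense. Restrictions $M|_S$ are extended by zero when convenient.

We use freely the Krull-Remak-Schmidt-Azumaya theorem, and the fact that an endomorphism of an indecomposable is either invertible or nilpotent at every vertex \cite{BC}. We also use the following elementary facts.
\begin{enumerate}[(A)]
\item If $N$ is indecomposable, then a non-zero summand of $N|_{S^+}$ supported in $S$ is a summand of $N$, and so equals $N$.
\item Indecomposability is preserved by \emph{attaching a leaf}, that is, by putting $k$ at a new vertex and a non-zero map on one arrow joining it to the support. A representation obtained by gluing two others along a single vertex, at which both are one dimensional, is indecomposable if and only if both are.
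\item Let $L$ be finite dimensional and supported in $X$, and let $R$ be a ray of $X$. If $\dim L(r_n)>\dim L(r_{n-1})$, then $L$ has a summand whose dimension vector is the indicator of an interval of $R$ starting at $r_n$. This follows from the classification in type $\mathbb A$; compare \cite{GS,Pa}.
\item Let $h\ge0$. An infinite path on which $h(i)>0$ and $(h,e_i)\ge0$ ends in a ray of $\supp h$. Indeed, the increments of $h$ along the path are non-increasing, hence non-negative, and they drop strictly at each vertex with a third arrow in $\supp h$.
\end{enumerate}

Let $M|_\Sigma\ne0$. We say that $\Sigma$ is \emph{linked} in $M$ if every idempotent endomorphism of $M$ is zero on $\Sigma$ or the identity on $\Sigma$. Equivalently, in a decomposition of $M$ into indecomposables, just one summand is non-zero on $\Sigma$. If $\Sigma$ is linked in $M|_\Gamma$ for a finite set $\Gamma\supseteq\Sigma$, we call $\Gamma$ a \emph{witness} for $\Sigma$. Then $\Sigma$ is linked in every representation which agrees with $M$ on $\Gamma$. As in \cite{Pa}, the passage from finite to infinite rests on the Mittag-Leffler condition.

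\begin{Lemma}\label{Witness}
Let $M,N\in\rep(Q)$ and let $\Sigma$ be finite.
\begin{enumerate}[$(1)$]
\item There is a finite $\Gamma\supseteq\Sigma$ such that every morphism $M|_\Gamma\to N|_\Gamma$ agrees on $\Sigma$ with a morphism $M\to N$.
\item If $M$ is indecomposable and $M|_\Sigma\neq0$, then $\Sigma$ has a witness.
\item Indecomposables with isomorphic restrictions to all finite sets are isomorphic.
\end{enumerate}
\end{Lemma}

\begin{proof}
The finite dimensional spaces $\Hom(M|_\Gamma,N|_\Gamma)$ form a countable inverse system with limit $\Hom(M,N)$. Their images in $\Hom(M|_\Sigma,N|_\Sigma)$ therefore stabilize at the image of the limit. This gives (1), and (2) follows. In (3), part (1) provides morphisms in both directions which are invertible at a vertex of the support. Their composites are then invertible.
\end{proof}

\begin{Lemma}\label{Graft}
Let $a$ be an arrow between $b$ and $r$. Let $N,T$ be indecomposable with $N(b)\ne0$, $\dim T(r)=1$ and $N(r)=0=T(b)$. Putting the identity on $a$ turns $N\oplus(T\otimes_kN(b))$ into an indecomposable representation. For fixed $T$, this representation determines $N$.
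\end{Lemma}

\begin{proof}
An idempotent acts at $b$ as an endomorphism of $N$ does. So it is $0$ at both $b$ and $r$, or $1$ at both. Every non-zero summand of $N\oplus(T\otimes_kN(b))$ is non-zero at $b$ or $r$, so the idempotent is trivial. We recover $N$ by deleting $a$ and decomposing.
\end{proof}

Part (1) of the next lemma is Kac's argument \cite{K1,KR} in relative form. Part (2) detects indecomposability by a generic character, in the spirit of \cite{HLR}.

\begin{Lemma}\label{Reflect}
Let $N$ be indecomposable of dimension vector $d\ne e_i$.
\begin{enumerate}[$(1)$]
\item Some indecomposable of dimension vector $s_i(d)$ agrees with $N$ outside $i$. If $d$ belongs to infinitely many indecomposables, then so does $s_i(d)$.
\item If $(d,e_i)<0$ and $d(z)=1$ for some $z\ne i$, then some indecomposable of dimension vector $d+e_i$ agrees with $N$ outside $i$.
\end{enumerate}
\end{Lemma}

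\begin{proof}
In (1), choose any $z\neq i$ in $\supp d$. Let $F$ be the restriction of $N$ to $Q_0\setminus\{i\}$. Let $V'$ and $V''$ be the sums of the spaces at the other ends of the arrows into and out of $i$. Put $V=V'\oplus V''$ and $n=\dim V$, and let $E$ be the image of $\End(F)$ in $\End_k(V\oplus N(z))$. No non-zero idempotent of $\End(F)$ vanishes in $E$.

Consider the category of diagrams $P\otimes_EV'\to U\to P\otimes_EV''$, where $P$ is a finitely generated projective right $E$-module and $U$ is a finite dimensional space. The indecomposable representations extending $F$ and of dimension $b$ at $i$ correspond to the indecomposable diagrams with $P=E$ and $\dim U=b$. Let $I_b\in\mathbb N\cup\{\infty\}$ be their number. We must show that $I_b=I_{n-b}$, and that $I_b\le I_{b+1}$ when $2b<n$ and $E$ has a one dimensional module.

For given dimensions of $E,V',V''$, these assertions are families of first order statements about $k$. So we may assume that $k=\overline{\mathbb F}_p$. It then suffices to count absolutely indecomposable diagrams over large finite fields $\mathbb F_q$ over which the data are defined and $E$ is split.

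A finite group acting linearly on $Y_1\oplus Y_2$ has as many orbits there as on $Y_1^*\oplus Y_2$, since each element has equally many fixed points in both. Hence the number of isomorphism classes of diagrams with given $P$ and $b$ depends only on $V$, and not on its splitting. By Krull-Schmidt and Galois descent, the same holds for absolutely indecomposable diagrams. For $V'=0$, those with $P=E$ are given by subspaces of $V$ of dimension $b$. For $V''=0$, they are given by subspaces of codimension $b$. Thus $I_b=I_{n-b}$.

Now let $S_0,\ldots,S_t$ be the simple $E$-modules, of dimensions $m_0=1,m_1,\ldots,m_t$. For $q$ large, choose characters $\chi_1,\ldots,\chi_t$ of $\mathbb F_q^\times$ such that $\prod_{j\ge1}\chi_j^{r_j}\ne1$ whenever $0\le r_j\le m_j$ and the $r_j$ are not all zero. Put $\chi_0=\prod_{j\ge1}\chi_j^{-m_j}$, and consider the character $\chi=\prod_{j\ge0}\chi_j\circ\det_{S_j}$ of $E^\times$.

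Let $E_U$ be the subalgebra preserving a subspace $U\subseteq V$. If it is local, its residue field is $\mathbb F_q$, because it acts on $S_0$. Its units are then scalar multiples of unipotent elements, and $\chi$ is trivial on them. Otherwise $E_U$ has an idempotent $\varepsilon\ne0$ killing $S_0$, and $\chi$ is non-trivial on the units $1-\varepsilon+\lambda\varepsilon$. So $I_b$ is the multiplicity of $\chi$ in the complex permutation module on the $b$-dimensional subspaces of $V$. By Kantor's theorem \cite{Kan}, the incidence map embeds this module in the one for $b+1$ when $2b<n$.
\end{proof}

\begin{Defn}
Let $F$ be a representation of a finite set $\Sigma$ and let $\mu$ be a vector. We write $F\prec\mu$ if, for every finite $S$, there is a finite dimensional indecomposable $L$ with $L|_\Sigma=F$ and $\dim L\le\mu$, with equality on $S$. If this holds with $\Sigma=\emptyset$, we call $\mu$ \emph{approximable}.
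\end{Defn}

An approximable vector $\mu$ has connected support, and $s_i(\mu)\ge0$ unless $\mu=e_i$. If $R$ is a ray of a set containing $\supp\mu$, then by (C) either $\mu$ is the indicator of an interval of $R$, or $\mu$ is non-increasing along $b,r_1,r_2,\ldots$.

\section{Infinite words}

A \emph{form} is a finite linear combination of coordinates. Composing a form successively with the letters of a sequence produces its \emph{transports}. The letter $s_i$ changes $\varphi$ exactly when $\varphi(e_i)\ne0$, and $\sigma_R$ does so exactly when $\varphi(\one_R)\ne0$. We say that $s_i$ \emph{touches} $i$, and that $\sigma_R$ touches the vertices of $R$.

\begin{Defn}
A \emph{word} $u$ consists of a decreasing chain $(X_\zeta)_{\zeta\le\xi}$ of sets of vertices and of letters $(\ell_\zeta)_{\zeta<\xi}$. Each $\ell_\zeta$ is either $s_i$ with $i\in X_\zeta$, or $\sigma_R$ with $R$ a ray of $X_\zeta$ disjoint from $X_{\zeta+1}$. We require that each vertex is touched only finitely often, and that the transport of each coordinate changes only finitely often.
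\end{Defn}

We call $X=X_\xi$ the \emph{final set}. The final transports of the coordinates define a linear map $u=\ell_0\ell_1\cdots:\Z^X\to\Z^{X_0}$. Thus a finitary reduction from $d$ to $c$ is a word with $d=uc$. We write $u_\zeta$ for the initial segment of length $\zeta$. The \emph{rank} of $u$ is the order type of its letters $\sigma_R$. We say that $u$ \emph{avoids} $\Sigma$ if it touches no vertex of $\Sigma$; then $u\mu=\mu$ on $\Sigma$. If $u$ avoids $(\supp\mu)^+$, then $u\mu=\mu$.

\begin{Lemma}\label{Inverse}
For every $z\in X$ there is a form $\psi_z$ with $\psi_z(u\mu)=\mu(z)$ for all $\mu\in\Z^X$. Every segment of a word is a word.
\end{Lemma}

\begin{proof}
Suppose that the first assertion holds for $u_\zeta$. Then every form agrees on $\Z^{X_\zeta}$ with the transport of a form along $u_\zeta$. So the segments starting at $\zeta$ are words. The first assertion now follows by induction on $\xi$. The successor step is immediate. At a limit, use the form for $u_\zeta$, where $\zeta$ is so large that $z$ is not touched any more.
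\end{proof}

In particular, inserting or deleting finitely many letters preserves the finiteness conditions. We need two ways of clearing a finite set of letters. The first moves them to the right.

\begin{Lemma}\label{Anchor}
Let $u$ be a word and let $\Sigma$ be finite. Then $u=u'w$ on $\Z^X$, where $w=s_{i_1}\cdots s_{i_n}$ and $u'$ is a word of the same rank as $u$ which avoids $\Sigma$. The final set of $u'$ is $X\cup[w]$, where $[w]=\{i_1,\ldots,i_n\}$. Moreover:
\begin{enumerate}[$(1)$]
\item $u'$ and $w$ touch only vertices touched by $u$;
\item each $\gamma_t=s_{i_1}\cdots s_{i_{t-1}}(e_{i_t})$ is non-zero on $\Sigma$;
\item each $i_t$ lies in the union $Z$ of the supports of the transports of the coordinates in $\Sigma$, or on a ray of $u$ which meets $Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We read $u$ from left to right, maintaining an identity $u_\zeta=u'_\zeta w_\zeta$ on $\Z^{X_\zeta}$. The sets attached to $u'$ are the $X_\zeta\cup[w_\zeta]$. Write $w$ for the current value of $w_\zeta$.

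A letter $\sigma_R$ for which $R\cup\{b\}$ is disjoint from $(\Sigma\cup[w])^+$ commutes with $w$, and we append it to $u'_\zeta$. Any other $\sigma_R$ is first split as
$$\sigma_R=\sigma_{R'}s_{r_m}\cdots s_{r_1}\ \text{ on }\Z^{X_\zeta\setminus R},\qquad R'=\{r_{m+1},r_{m+2},\ldots\},$$
with $m$ so large that $\sigma_{R'}$ is of the former kind. For a letter $s_i$, put $\delta=we_i$. If $\delta$ vanishes on $\Sigma$, we use $ws_i=s_\delta w$ and append $s_\delta$, written as a product of reflections at vertices of $\supp\delta$. Otherwise we \emph{retain} the letter, replacing $w$ by $ws_i$.

The transport of a coordinate $y\in\Sigma$ agrees with $\mu\mapsto(w\mu)(y)$ on $\Z^{X_\zeta}$. So a reflection is retained exactly when it changes one of these transports. This gives (3). Since $Z$ is finite, only finitely many reflections are retained. Hence the procedure passes through limit ordinals, and it alters only finitely many letters of $u$.
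\end{proof}

The second way moves letters to the left.

\begin{Lemma}\label{Chain}
Let $u$ be a word and let $S$ be finite. One can pass from $u$ to a word avoiding $S$ by finitely many steps $v\ell v'\rightsquigarrow vv'$ of the following two kinds:
\begin{enumerate}[$(1)$]
\item $\ell=s_i$ and $v$ avoids $\{i\}^+$, so that $v\ell v'=s_ivv'$;
\item $\ell=\sigma_R$ and $v$ avoids $b$ and $r_1$, so that $v\ell v'\mu=vv'\mu+(vv'\mu)(b)\,v\one_R$.
\end{enumerate}
In $(2)$, the rank of $v$ is smaller than that of $u$.
\end{Lemma}

\begin{proof}
Say that $s_i$ depends on the earlier letters touching $\{i\}^+$, and that $\sigma_R$ depends on those touching $\{b,r_1\}$. Dependence is well founded and finitely branching. By K\"onig's lemma, the letters touching $S$ lie in a finite set closed under dependence. Delete its elements from left to right.
\end{proof}

\section{From representations to roots}

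The first proposition describes what survives of an indecomposable representation along a word.

\begin{Prop}\label{Down}
Let $u$ be a word with final set $X$, let $\mu\in\Z^X$, and let $M$ have dimension vector $u\mu$. In $(1)$--$(4)$ assume that $M$ is indecomposable. In $(1)$ and $(2)$ let $\Sigma$ be a finite set avoided by $u$, with $M|_\Sigma\ne0$.
\begin{enumerate}[$(1)$]
\item For every finite $S$, some indecomposable agrees with $M$ on $\Sigma$ and has dimension vector equal to $\mu$ on $S$.
\item $M|_\Sigma\prec\mu$.
\item If $\mu\ge0$, then $\mu$ is approximable.
\item If $\mu=\one_T$ for a tree $T$ without multiple arrows, then $M$ is the only indecomposable of its dimension vector.
\item Let $M=\bigoplus M_j$ with the $M_j$ indecomposable. Either $\dim M_j=u\mu_j$ for all $j$, with $\mu_j\ge0$ and $\sum\mu_j=\mu$, or some $\dim M_j$ equals $u_\zeta\beta$ with $\beta$ supported on the vertices touched by $\ell_\zeta$.
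\end{enumerate}
\end{Prop}

\begin{proof}
We use induction on the rank, for all quivers at once. For a given rank, we prove the statements in the order listed.

(1) It suffices to follow one step of Lemma \ref{Chain} without changing $M|_\Sigma$. For a step of the first kind, use Lemma \ref{Reflect}. For the second kind, write $\dim M=v\sigma_R\lambda$ with $\lambda=v'\mu$. We may assume that $m=\lambda(b)$ is positive.

Delete the arrow $a$ between $b$ and $r_1$. Since $v$ avoids both vertices, it is still a word, and it defines the same map. Every summand of the restricted representation is non-zero at $b$ or $r_1$. This excludes the second alternative in (5) for $v$. By (5) and (3), the indecomposable summands have dimension vectors $v\lambda_j$, where the $\lambda_j$ are approximable and add up to $\lambda+m\one_R$.

Since $a$ has been deleted, each $\lambda_j$ either vanishes on $R$ or is the indicator of an interval of $R$ containing $r_1$. So there are exactly $m$ of the second sort, all equal to $\one_R$. By (4), the restricted representation is $N\oplus T^m$, where $\dim N=v\lambda$ and $T$ is indecomposable of dimension vector $v\one_R$. If the square matrix $M(a)$ were singular, a copy of $T$ would split off $M$. So $M(a)$ is invertible. Every decomposition of $N$ then extends to $M$, and hence $N$ is indecomposable. It agrees with $M$ on $\Sigma$, because $T$ vanishes there.

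(2) Given $S$, let $\Sigma_1$ be the union of $\Sigma$ and the supports of the forms $\psi_z$, $z\in S\cap X$. Let $\Gamma$ be a witness for $\Sigma_1$. Write $u=u'w$ as in Lemma \ref{Anchor}, with $u'$ avoiding $\Gamma$, and put $S_1=\Gamma\cup S\cup[w]^+$. By (1), some indecomposable agrees with $M$ on $\Gamma$ and has dimension vector $w\mu$ on $S_1^+$.

Restrict it to $S_1^+$ and decompose. One summand is non-zero on $\Sigma_1$. The others vanish there and, by (A), are non-zero outside $S_1$. Since $w$ avoids $\Sigma$, Lemma \ref{Reflect} lets us apply $w^{-1}$ to each summand without changing it on $\Sigma$. The resulting dimension vectors add up to the restriction of $\mu$ to $S_1^+$. In particular $\mu\ge0$, as $S$ was arbitrary. Let $\nu$ be one of these vectors, coming from a summand which vanishes on $\Sigma_1$. Then $\nu\in\Z^X$, and $u\nu=w\nu=0$ on $\Sigma_1$. So $\nu$ vanishes on $S$. The remaining summand is the required representation.

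(3) Write $u=u'w$, where $u'$ avoids a vertex of $\supp M$. By (2), $w\mu$ is approximable. Apply $w^{-1}$ to finite roots which agree with $w\mu$ on large sets.

(4) Let $M_1,M_2$ be two such representations, and let $\Sigma$ be finite and meet their support. Write $u=u'w$, with $u'$ avoiding $\Sigma$. By (2), $M_j|_\Sigma$ extends to an indecomposable of dimension vector $w\one_{T_j}$, where $T_j$ is a finite subtree of $T$ containing $T\cap(\Sigma\cup[w])^+$. After attaching leaves, we may assume that $T_1=T_2$. Since $w\one_{T_1}$ is a real root, $M_1|_\Sigma\cong M_2|_\Sigma$. Now use Lemma \ref{Witness}(3).

(5) Suppose that the second alternative fails. We show by induction on $\zeta$ that $\dim M_j=u_\zeta\mu_j^\zeta$, where the $\mu_j^\zeta\ge0$ add up to $\ell_\zeta\ell_{\zeta+1}\cdots\mu$. These vectors are approximable by (3). If $\ell_\zeta=s_i$, then $\mu_j^\zeta\ne e_i$, so $s_i\mu_j^\zeta\ge0$. If $\ell_\zeta=\sigma_R$, then the $\mu_j^\zeta$ are non-increasing along $b,r_1,r_2,\ldots$ and their sum is constant there. So each of them is constant there and can be cut. At a limit ordinal we take pointwise limits, which exist because each vertex is touched finitely often.
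\end{proof}

It remains to produce a finitary reduction. The next lemma confines any failure to rays.

\begin{Lemma}\label{Inversions}
Let $h\ge0$ satisfy $(h,e_j)\le0$ for almost all $j$. There is a union of a finite set and finitely many rays of $\supp h$ which contains the support of every finite root $\gamma\le h$ with $(h,\gamma)>0$.
\end{Lemma}

\begin{proof}
The positive terms of $(h,\gamma)=\sum_j\gamma(j)(h,e_j)$ have bounded sum. So $\supp\gamma$ contains a bounded number of vertices with $(h,e_j)\ne0$. It is also connected, and meets the finite set where $(h,e_j)>0$.

Let $K$ be a component of $\{j\in\supp h\mid(h,e_j)=0\}$. By (D), each infinite path in $K$ ends in a ray of $\supp h$. By K\"onig's lemma, $K$ is the union of a finite set and finitely many such rays. In particular, it has finitely many neighbours in $\supp h\setminus K$. By induction on the above bound, only finitely many components $K$ and finitely many other vertices can be reached.
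\end{proof}

Fix an enumeration of $Q_0$ and a vertex $x\in\supp d$. A \emph{greedy reduction at $x$} proceeds as follows. If $(d_\zeta,e_i)>0$ for some $i\ne x$, reflect at the first such $i$. Otherwise, cut a ray not containing $x$. Stop when neither is possible.

\begin{Prop}\label{Necessity}
Let $M$ be indecomposable of dimension vector $d$, and let $x\in\supp d$. Every greedy reduction of $d$ at $x$ is finitary. Finitely many further reflections take its last term to some $e_i$ or into $\F$. In particular, $d$ is a root.
\end{Prop}

\begin{proof}
As long as the reduction is finitary, Proposition \ref{Down}(2) shows that $d_\zeta$ is approximable. So the prescribed reflections give non-negative vectors, and $d_\zeta$ is eventually constant on every ray of its support.

Suppose that the reduction is finitary below a limit ordinal $\xi$, but that the transport of some coordinate $y$ changes infinitely often before $\xi$. Let $\Sigma$ be a witness for $\{x,y\}$ in $M$, and run the procedure of Lemma \ref{Anchor} for $\Sigma$ along the reduction. Splitting a cut produces a cut followed by admissible reflections. We obtain retained reflections at vertices $i_1,i_2,\ldots$, each vertex occurring finitely often, and $\gamma_t(y)\ne0$ for infinitely many $t$. Put $f_\zeta=w_\zeta d_\zeta$. Since $d=u'_\zeta f_\zeta$, we have $M|_\Sigma\prec f_\zeta$.

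\smallskip
\emph{Step 1. The $f_\zeta$ decrease. If $w_\zeta=s_{i_1}\cdots s_{i_n}$, then $\gamma_t>0$ and $(f_\zeta,\gamma_t)>0$ for $t\le n$.}

Assume this at stage $\zeta$. Then $\gamma_1,\ldots,\gamma_n$ are exactly the positive roots made negative by $w_\zeta^{-1}$. Let the next letter be $s_i$, and put $\delta=w_\zeta e_i$. Since $(f_\zeta,\delta)=(d_\zeta,e_i)>0$, the root $-\delta$ is none of the $\gamma_t$. Hence $\delta$ is positive. If $s_i$ is retained, then $\gamma_{n+1}=\delta$ and $f_\zeta$ is unchanged. Otherwise $f_\zeta$ is replaced by the smaller vector $s_\delta f_\zeta$. In this case $s_\delta$ permutes the $\gamma_t$: the root $s_\delta\gamma_t$ agrees with $\gamma_t$ on $\Sigma$, and $w_\zeta^{-1}s_\delta\gamma_t=s_iw_\zeta^{-1}\gamma_t$ is negative. Cuts take place outside $[w_\zeta]^+$, so they do not affect the pairings. The claim also passes to limits below $\xi$.

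\smallskip
\emph{Step 2. Lemma \ref{Inversions} applies to $h=\lim f_\zeta$ and to all the $\gamma_t$.}

We have $(h,\gamma_t)>0$. Reflections at vertices other than $x$ keep the $f_\zeta$ non-negative. So $s_{\gamma_t}h\ge0$, which gives $\gamma_t\le h$.

Let $j\notin\Sigma$. Then $w_\zeta^{-1}e_j$ is positive and supported in $J_\zeta=[w_\zeta]\cup\{j\}$, a set not containing $x$. There are arbitrarily large $\zeta<\xi$ with $(d_\zeta,e_i)\le0$ for all $i\in J_\zeta$. This is clear if the cuts are cofinal. Otherwise, take any $\eta$ after all the cuts, and a finite initial segment $J\supseteq J_\eta$ of the enumeration. From $\eta$ on, we reflect only in $J$ until no vertex of $J\setminus\{x\}$ has positive pairing, and this takes finitely many moves. For such $\zeta$ we get $(f_\zeta,e_j)=(d_\zeta,w_\zeta^{-1}e_j)\le0$. Thus $(h,e_j)\le0$.

\smallskip
\emph{Step 3. The contradiction.}

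Every $i_t$ lies in the support of some $\gamma_s$. So there is a ray $R$ of $\supp h$, not containing $x$, on which lie infinitely many $i_t$ with $\gamma_t(y)>0$. Put $h_t=s_{i_t}\cdots s_{i_1}h$. These vectors are non-negative, and $(h_{t-1},e_{i_t})>0$.

Being eventually convex along $R$, the vector $h$ has non-negative increments beyond some $r_p$, $p\ge1$. A reflection at $r_n$ exchanges the two increments next to $r_n$, the earlier one being the larger. So every $h_t$ has non-negative increments beyond $r_p$. Choose $t$ with $\gamma_t(y)>0$ and $i_t=r_n$, $n>p$. Then $h_{t-1}(r_n)>h_{t-1}(r_{n-1})$.

Put $w=s_{i_1}\cdots s_{i_{t-1}}$ and $S=\Sigma\cup\{i_1,\ldots,i_t\}^+$. Proposition \ref{Down}(1), applied to $u'_\zeta$ for large $\zeta$, gives an indecomposable which agrees with $M$ on $\Sigma$ and has dimension vector $h$ on $S^+$. Restrict it to $S^+$ and apply $w^{-1}$ to its summands. By (C), one of the resulting dimension vectors is the indicator $\nu$ of an interval starting at $r_n$. It vanishes at $x$. Hence $w\nu$ vanishes at $y$, because $\{x,y\}$ is linked, and by (A) it is non-zero outside $S$. So $\nu-e_{r_n}$ is a finite root. Its image $w\nu-\gamma_t$ under $w$ has a positive coordinate outside $S$ and a negative coordinate at $y$. This is impossible.

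\smallskip
The reduction is therefore finitary. It stops at a countable ordinal, since the $d_\zeta$ decrease strictly. Its last term $c$ is approximable, has no ray in its support, and satisfies $(c,e_i)\le0$ for $i\ne x$.

If $c$ has finite support, it is a finite root and we are done. Otherwise all Weyl conjugates of $c$ are approximable. So every real finite root $\gamma$ with $(c,\gamma)>0$ satisfies $\gamma\le c$. By Lemma \ref{Inversions}, there are finitely many such roots. Each reflection move lowers their number by one, so finitely many moves take $c$ into $\F$.
\end{proof}

\section{Necklaces on trees}

We now construct representations. For an ordinal $r$, consider the following property of the quiver.
\begin{quote}
$(T_r)$ If $v$ is a word of rank less than $r$ and $R$ is a ray of its final set such that $v$ avoids $r_1$, then $v\one_R$ is the dimension vector of an indecomposable.
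\end{quote}

\begin{Lemma}\label{Up}
Assume $(T_r)$. Let $u$ be a word of rank at most $r$, let $u''$ be obtained from it by Lemma \ref{Chain}, and let $N$ be indecomposable of dimension vector $u''\mu$, with $\mu\in\Z^X$.
\begin{enumerate}[$(1)$]
\item If $u$ avoids $\Sigma$ and $N|_\Sigma\ne0$, then $N|_\Sigma$ extends to an indecomposable of dimension vector $u\mu$.
\item If $u\mu\ge0$, then $u\mu$ belongs to an indecomposable, and to infinitely many if $u''\mu$ does.
\end{enumerate}
\end{Lemma}

\begin{proof}
Reverse the steps, using Lemma \ref{Reflect} for the first kind and Lemma \ref{Graft} for the second. In (2), should a vector $-e_i$ appear, continue with its opposite. The sign is correct at the end, because $u\mu\ge0$.
\end{proof}

We say that $Q$ is \emph{almost a tree} if merging parallel arrows and then contracting some finite connected set $K$ to a point yields a tree. The \emph{level} of a vertex is its distance from $K$. For $z\notin K$, the \emph{branch} $B_z$ consists of $z$ and its descendants. A \emph{necklace} is an approximable vector $\nu$ such that every infinite path in $\supp\nu$ contains infinitely many vertices where $\nu=1$.

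\begin{Prop}\label{Necklace}
Let $Q$ be almost a tree. Let $u$ be a word avoiding a finite set $\Sigma$, let $\nu\in\Z^X$ be a necklace, and let $F\ne0$ be a representation of $\Sigma$ with $F\prec\nu$. Then $F$ extends to an indecomposable of dimension vector $u\nu$.
\end{Prop}

\begin{proof}
We use induction on the rank $r$. The induction hypothesis, applied to the necklaces $\one_R$, gives $(T_r)$. If $\nu$ has finite support, we apply Lemma \ref{Up}(1) with $u''$ avoiding $(\supp\nu)^+$. So let $Y=\supp\nu$ be infinite. The rays of $u$ are disjoint from $Y$.

For $m$ large, let $K_m$ be the set of vertices of level at most $m$, and let $Y_m$ be the set of vertices of $Y$ of level $m$. Put $B^m=\bigcup_{z\in Y_m}B_z$ and $\Gamma_m=(Q_0\setminus B^m)\cup Y_m$. A ray of $u$ which meets $B^m$ is contained in it.

\smallskip
\emph{Claim 1. For each $m$ there is an $n>m$ such that no transport of a coordinate in $\Gamma_m$ involves a vertex of $B^n$.}

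A letter takes a form supported in $\Gamma_m\setminus Y_m$ to a form supported in $\Gamma_m$. So the transports in question are combinations of forms supported in $\Gamma_m$ and of transports of coordinates in $Y_m$ along segments of $u$. The latter are finite in number, since $Y_m$ is touched finitely often.

\smallskip
\emph{Claim 2. Let $z\in Y\setminus K$. If $\mu\in\Z^{X_\zeta}$ vanishes on $B_z\cap B^m$ for all large $m$, then so does $u_\zeta\mu$.}

A single letter preserves this property, as it acts on one vertex or one ray. Let $\zeta$ be a limit and fix a large $m$. Some final segment of $u_\zeta$ avoids $Y_m$, and therefore preserves vanishing on $B_z\cap B^m$. The claim follows by induction on $\zeta$.

\smallskip
Call \emph{frontier} a finite set of vertices where $\nu=1$, whose branches are disjoint and contain almost all of $Y$. By K\"onig's lemma, $B^n$ contains a frontier for every large $n$.

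Choose $m$ with $\Sigma\subseteq K_m$, then $n$ as in Claim 1, and then a frontier $T\subseteq B^n$. Let $\alpha$ be obtained from $\nu$ by putting $0$ at the proper descendants of $T$. By (B), $F$ extends to an indecomposable of dimension vector $\alpha$. By the case of finite support, it also extends to an indecomposable $N$ of dimension vector $u\alpha$. Claim 1 gives $u\alpha=u\nu$ on $\Gamma_m$.

An endomorphism of $N|_{\Gamma_m}$ which is a scalar at each vertex of $Y_m$ extends to $N$, by scalars on the branches. By Lemma \ref{Witness}(1), there is therefore a finite set $\Sigma'$ with $K_m\subseteq\Sigma'\subseteq\Gamma_m$ such that $F'=N|_{\Sigma'}$ has the following property.
\begin{quote}
$(*_m)$ An idempotent endomorphism which is a scalar at each vertex of $Y_m$ is zero on $K_m$ or the identity on $K_m$.
\end{quote}
Write $u=u'w$, with $u'$ avoiding $\Sigma'$. By Claim 1 and Lemma \ref{Anchor}(3), $[w]$ is disjoint from $B^n$. Hence $w\nu=w\alpha+(\nu-\alpha)$. By Proposition \ref{Down}(2), $F'$ extends to an indecomposable of dimension vector $w\alpha$. Gluing to it, at the vertices of $T$, the branches of representations approximating $\nu$, we get $F'\prec w\nu$.

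We can now repeat the construction with $(u',\Sigma',F',w\nu)$. We take the next $m$ larger than all levels in $[w]$, so that $Y_m$ is the same for $\nu$ and $w\nu$. In the limit we get a representation $M$ of dimension vector $u\nu$ which extends $F$ and satisfies $(*_m)$ for infinitely many $m$.

Apply Proposition \ref{Down}(5) to $M=\bigoplus M_j$ and the original $u,\nu$. In the second alternative, Claim 2 shows that some $M_j$ vanishes on $Y_m$ for all large $m$. Then $(*_m)$ gives $M=M_j$.

In the first alternative, $\dim M_j=u\nu_j$, where the $\nu_j$ have connected supports and add up to $\nu$. Suppose that there are two summands $M_1,M_2$. Choose a frontier $T$ such that both $\nu_1$ and $\nu_2$ are non-zero outside its branches. For $z\in T$, exactly one $\nu_j$ is non-zero at $z$, and every other $\nu_j$ meeting $B_z$ is supported in $B_z$. Let $M'$ be the sum of $M_1$ and of all $M_j$ for which $\nu_j$ is supported in some $B_z$ with $z\in T$ and $\nu_1(z)=1$. Then $\dim M'=u\nu'$, and on each branch at $T$ one of $\nu'$ and $\nu-\nu'$ vanishes. By Claim 2, the projection onto $M'$ is a scalar at each vertex of $Y_m$ for all large $m$. This contradicts $(*_m)$, since $M'$ contains $M_1$ but not $M_2$.
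\end{proof}

\section{The category $\rep(Q)$}

We return to a general $Q$. Fix a finite connected set $\Sigma_0$. Merge parallel arrows, contract $\Sigma_0$, and pull back the universal cover of the resulting graph. This gives a Galois covering $\pi:\widehat Q\to Q$ with a free group $G$. It is a tree of copies of $\Sigma_0$, and parallel arrows remain parallel in it. We only consider vectors and representations on $\widehat Q$ whose supports meet each fibre in a finite set. Summation over the fibres is denoted by $\pi_*$. Part (1) below is Gabriel's argument \cite{Ga}.

\begin{Lemma}\label{Cover}
\begin{enumerate}[$(1)$]
\item The functor $\pi_*$ preserves indecomposability.
\item Replacing each letter of a word $u$ by all its lifts gives a word $\hat u$ with $\pi_*\hat u=u\pi_*$. A factorization $u=u'w$ from Lemma \ref{Anchor} lifts to $\hat u=\hat u'\hat w$.
\end{enumerate}
\end{Lemma}

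\begin{proof}
(1) If $N$ is indecomposable, the pullback of $\pi_*N$ is $\bigoplus_{g\in G}gN$. The $gN$ are pairwise non-isomorphic, since $G$ is torsion free and the fibres of $\supp N$ are finite. The pullback of a non-zero summand of $\pi_*N$ is $G$-invariant. So it has every $gN$ as a summand.

(2) Suppose that $\hat u_\zeta$ is a word. It is $G$-equivariant and lifts $u_\zeta$. Let $\beta$ be $e_i$ or $\one_R$, according to the next letter, and let $\hat\beta$ be a lift. By Lemma \ref{Anchor}, $\hat u_\zeta\hat\beta$ agrees on each finite set with a Weyl conjugate of a finite root. So its coordinates do not have opposite signs. Their sum over the fibre of $y$ is $(u_\zeta\beta)(y)$. Hence a lifted letter changes the transport of a coordinate over $y$ only if the original letter changes that of $y$. Only finitely many lifts of one letter can change a given form. By induction, $\hat u$ is a word.

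The Coxeter relations hold for the lifted reflections, because the preimage of a single arrow is a disjoint union of arrows. So all identities used in Lemma \ref{Anchor} lift.
\end{proof}

Taking $\Sigma_0$ to be a vertex and applying Proposition \ref{Necklace} to a lift of a ray, we see that \emph{$Q$ satisfies $(T_r)$ for every $r$}.

Let $\mu$ be approximable on $\widehat Q$, and suppose that $(\pi_*\mu,e_i)<0$. Then $(\mu,e_j)<0$ for some $j$ over $i$. To \emph{raise} $\mu$ at $i$ is to replace it by $\mu+e_j$. This preserves approximability, by the root string property. By Lemma \ref{Reflect}(2), it also preserves a relation $F\prec\mu$, provided that $j$ is outside the domain of $F$ and $\mu$ takes the value $1$ infinitely often. Both properties pass to increasing limits.

To raise a family of vectors \emph{as far as possible} below $c$, we return infinitely often to each permitted pair of a vector and a vertex, and raise whenever the sum of the images under $\pi_*$ remains at most $c$. Then we pass to the limit.

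\begin{Lemma}\label{Fill}
Let $c\ge0$ have infinite connected support without rays. Let $0\le\tau\le c$ be positive on $\supp c$. If $(\tau,e_i)\ge0\ge(c,e_i)$ whenever $\tau(i)<c(i)$, then $\tau=c$.
\end{Lemma}

\begin{proof}
Let $K$ be a component of the set where $\tau<c$. It is finite by (D). Let $t>0$ be the maximum of $(c-\tau)/\tau$ on $K$, and put $\lambda=t\tau-(c-\tau)$. Then $\lambda\ge0$ on $K^+$, and $(\lambda,e_i)\ge0$ for $i\in K$. So if $\lambda$ vanishes at a vertex of $K$, it vanishes at the neighbours. Hence $\lambda=0$ on $K^+$. But $K$ has a neighbour in $\supp c\setminus K$, where $\lambda=t\tau>0$.
\end{proof}

The next proposition is the main construction.

\begin{Prop}\label{Existence}
Let $c\in\F$ have infinite support. There is a finite set $\Sigma_0$ with the following property. If a word $u$ avoids $\Sigma_0$ and its final set contains $\supp c$, then $uc$ is the dimension vector of an indecomposable. There are infinitely many such indecomposables, unless $c=\one_T$ for a tree $T$ without multiple arrows.
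\end{Prop}

\begin{proof}
For now, let $\Sigma_0$ be any non-empty finite connected subset of $\supp c$. Take the indicator of a lift of a spanning tree of $\supp c$, and raise it as far as possible below $c$. By Lemma \ref{Fill}, the image of the result is $c$. So there is a finite dimensional indecomposable $N$ on $\widehat Q$ with $\pi_*\dim N\le c$, with equality on $\Sigma_0$.

Delete the copies of $\Sigma_0$ which do not meet $\supp N$, and let $\widetilde Q$ be the component containing $\supp N$. It is almost a tree. Words avoiding $\Sigma_0$ lift to words on $\widetilde Q$, once we omit the lifted letters which involve vertices outside $\widetilde Q$. These letters act trivially on $\Z^{\widetilde Q_0}$.

We iterate a construction on \emph{states} $(u,c,\Sigma,N)$, subject to the following conditions.
\begin{itemize}
\item The word $u$ avoids the finite set $\Sigma\supseteq\Sigma_0$, and $uc$ is the given vector.
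\item The vector $c\ge0$ has infinite connected support $H$ without rays, and $(c,e_i)\le0$ for $i\notin\Sigma$.
\item $N$ is a finite dimensional indecomposable on $\widetilde Q$ with $\pi_*\dim N\le c$, with equality on $\Sigma$.
\end{itemize}
We have just found a state with $\Sigma=\Sigma_0$. From any state we will construct a state $(u',c',\Sigma',N')$, with $\Sigma'$ as large as we please, such that $\pi_*N'$ agrees with $\pi_*N$ on $\Sigma$ and has $\Sigma'$ as a witness for $\Sigma$. The restrictions $(\pi_*N)|_\Sigma$ then converge to an indecomposable $M$ of dimension vector $uc$.

\smallskip
\emph{Step 1. Dividing the support.}
Put $A_0=\supp\pi_*N$. Call a component of $H\setminus A_n$ \emph{wide} if it contains an infinite path which starts next to $A_n$ and on which $c\ge2$. Let $A_{n+1}$ consist of $A_n$ and its neighbours in the components which are not wide. Put $A=\bigcup A_n$. A wide component remains one at all later stages. So $H\setminus A$ is the disjoint union of the wide components $C$, each of which is joined to $A$ by finitely many arrows. In each $C$, choose an infinite path $P_C$ starting next to $A$, on which $c\ge2$, and in which only consecutive vertices are adjacent.

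Every infinite path on which $c\ge2$ ends in a wide component. Indeed, we may assume that it misses $A_0$. If it met $A$, there would be a least $n$ such that it meets $A_{n+1}$. Its component in $H\setminus A_n$ would then be wide, which is absurd.

\smallskip
\emph{Step 2. Splitting off a necklace.}
Attach leaves to $N$ successively, one over each vertex of $A\setminus A_0$ and of the paths $P_C$. Let $\nu$ be the resulting dimension vector. For each $C$, let $\nu_C$ be the indicator of a lift to $\widetilde Q$ of a spanning tree of $C$. The vector $\tau=\pi_*\nu+\sum_C\pi_*\nu_C$ is positive on $H$, is at most $c$, and equals $c$ on $\Sigma$. We keep these names while the vectors are raised.

First raise each $\nu_C$ as far as possible, at vertices of $C$ only. Let $U$ be the set of vertices outside $A$ where we still have $\tau<c$. On $U\cap C$ we have $(\pi_*\nu_C,e_i)\ge0$. By (D), an infinite path in $U\cap C$ would end in a ray of $C$, and hence in a ray of $H$. So there is no such path. By Step 1, the set $D=\{i\in A\cup U\mid c(i)\ge2\}$ has only finite components.

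Next raise $\nu$ and all the $\nu_C$ as far as possible, at all vertices. Lemma \ref{Fill} gives
$$c=\pi_*\nu+\sum_C\pi_*\nu_C.$$
Since $\pi_*\nu\le1$ outside $D$, the vector $\nu$ is a necklace. We have $F\prec\nu$, where $F$ is the part of $N$ over $\Sigma$. The $\nu_C$ are approximable and vanish over $\Sigma$.

\smallskip
\emph{Step 3. Linking $\Sigma$.}
By Proposition \ref{Necklace}, $F$ extends to an indecomposable $\widetilde M$ of dimension vector $\hat u\nu$. Let $\Sigma'$ be any witness for $\Sigma$ in $\pi_*\widetilde M$. Write $u=u'w$, with $u'$ avoiding $\Sigma'$, and put $c'=wc$ and $S=(\Sigma'\cup[w])^+$.

Let $\mathcal C$ be the finite set of those $C$ for which $\pi_*\nu_C$ is non-zero on $S$. Choose a finite $S_1\supseteq S$ containing, for each $C\in\mathcal C$, a vertex of $P_C$ beyond all those in $S$. By Proposition \ref{Down}(2), the part of $\widetilde M$ over $\Sigma'$ extends to a finite dimensional indecomposable $L$ with $\dim L\le\hat w\nu$, with equality over $S_1$. The vectors $\hat w\nu_C$ are approximable, since the $\nu_C$ have infinite support. For $C\in\mathcal C$, choose a finite dimensional indecomposable $L_C$ with $\dim L_C\le\hat w\nu_C$, with equality over $S_1$.

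The dimension vector of $\pi_*(L\oplus\bigoplus L_C)$ is at most $c'$, with equality on $S$. Since the $L_C$ vanish over $\Sigma$, the set $\Sigma'$ is a witness for $\Sigma$ in this representation.

\smallskip
\emph{Step 4. Joining the summands far away.}
For $C\in\mathcal C$, choose a vertex $q_C$ of $P_C$ from which on the path and its neighbours in $H$ lie in $C$, outside $S$ and outside the images of all these supports. Starting over the last vertex of $P_C$ where $\pi_*L$ is non-zero, attach leaves to $L$ along $P_C$ up to $q_C$. Do the same for $L_C$. The total remains at most $c'$, because $\pi_*\nu$ and $\pi_*\nu_C$ are both positive on $P_C$. Translate $L_C$ by an element of $G$ so that the two strings end at the same lift of $q_C$. The translate lies on $\widetilde Q$, since it is connected and vanishes over $\Sigma_0$.

The direct sum now has the space $k^2$ at this lift. Continue it along the lift of $P_C$, with identity maps on one arrow between consecutive vertices. Since $H$ has no ray, infinitely many vertices of $P_C$ have a third arrow in $H$. Choose three of them beyond $q_C$ and far apart, and stop one vertex after the last. On their third arrows put maps of rank one whose images or kernels are three distinct lines in $k^2$. If such an arrow leaves the path, put $k$ at its other end. Doing this for all $C\in\mathcal C$ gives a representation $N'$ with $\pi_*\dim N'\le c'$.

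An endomorphism of $N'$ preserves the three lines, so it is a scalar over each $q_C$. The image of an idempotent restricts to a summand of $L\oplus\bigoplus L_C$ which has dimension $0$ or $2$ over $q_C$. So this summand involves $L_C$ if and only if it involves $L$. Hence $N'$ is indecomposable.

The support of $c'$ agrees with $H$ outside $[w]$, and its part in $S$ lies in the connected set $\supp\pi_*N'$. So it is connected and has no ray. Let $j\notin\Sigma'$. By Lemma \ref{Anchor}(2), no $\gamma_t$ equals $\pm e_j$. So $w^{-1}e_j$ is positive, and it vanishes on $\Sigma$. Thus $(c',e_j)=(c,w^{-1}e_j)\le0$. This gives the next state, and proves existence.

\smallskip
\emph{Step 5. Counting.}
Suppose first that the set where $c\ge2$ has an infinite component. Then a wide component $C$ occurs in the first round. By Lemma \ref{Inverse}, $u\pi_*\nu_C$ is non-zero at some vertex $y$. If $y\in\Sigma'$, then $M|_{\Sigma'}$ has a summand which is non-zero at $y$ and zero on $\Sigma_0$. So $\Sigma'$ is not a witness for $\Sigma_0\cup\{y\}$ in $M$. Since $\Sigma'$ can be arbitrarily large, while finitely many indecomposables have a common witness, we obtain infinitely many $M$.

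Suppose now that there is no such component, and that $c$ is not the indicator of a tree without multiple arrows. If $c\ge2$ somewhere, let $\Sigma_0$ be a component of the set where $c\ge2$, together with its neighbours in $\supp c$. Otherwise let $\Sigma_0$ be the set of vertices of a cycle or of a multiple arrow in $\supp c$. In both cases, the restriction of $c$ to $\Sigma_0$ is a finite imaginary root. We may start with any indecomposable $N$ of this dimension vector, placed on one copy of $\Sigma_0$. Then $M|_{\Sigma_0}\cong N$, and there are infinitely many choices.
\end{proof}

\begin{Theo}\label{Main}
A vector $d$ is the dimension vector of an indecomposable object of $\rep(Q)$ if and only if it is a root. Up to isomorphism, there is exactly one such object if $d$ is real, and there are infinitely many if $d$ is imaginary.
\end{Theo}

\begin{proof}
Necessity is Proposition \ref{Necessity}. Conversely, let $d=uc$ be given by a finitary reduction, where $c$ is some $e_i$ or lies in $\F$. By Lemma \ref{Chain}, pass to a word $u''$ which avoids $(\supp c)^+$ if this set is finite, and avoids the set $\Sigma_0$ of Proposition \ref{Existence} otherwise. By Kac's theorem or Proposition \ref{Existence}, $u''c$ belongs to an indecomposable, and to infinitely many in the imaginary case. By Lemma \ref{Up}(2), the same holds for $d$. Uniqueness in the real case is Proposition \ref{Down}(4).
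\end{proof}

In particular, no root is both real and imaginary. By Proposition \ref{Necessity}, any one greedy reduction decides whether a vector is a root.

\begin{Cor}
Whether a vector belongs to no indecomposable, to one, or to infinitely many depends only on the underlying graph of $Q$. No other number occurs.
\end{Cor}

This contrasts with the shapes of the Auslander-Reiten components, which do depend on the orientation \cite{Pa}. Recall that the ends of a tree correspond to the infinite paths starting at a fixed vertex.

\begin{Cor}\label{Trees}
Let $T$ be a locally finite tree with any orientation, and let $n\ge2$. There is an indecomposable representation of dimension $n$ at every vertex of $T$ if and only if $T$ has uncountably many ends. If $Q$ is the infinite binary tree, the roots do not form a Borel subset of $\mathbb N^{Q_0}$.
\end{Cor}

\begin{proof}
A greedy reduction of $n\one_T$ at $x$ deletes leaves and rays. On the current support, the transport of a coordinate is the coordinate of the nearest remaining vertex. So the reduction is finitary. It ends in $n\one_{T'}$, where $T'$ has no ray and no leaf other than $x$.

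Each end which disappears is the end of one of the countably many rays that were cut. If $T$ has uncountably many ends, then $T'$ is therefore infinite, and finitely many reflections take $n\one_{T'}$ into $\F$. Otherwise $T'=\{x\}$, since an infinite $T'$ would contain a subdivided binary tree. As $ne_x$ is not approximable, Proposition \ref{Down}(3) shows that there is no indecomposable.

By a theorem of Hurewicz, the rooted subtrees of the binary tree with uncountably many ends do not form a Borel set \cite[Section 27]{Ke}. They form the preimage of the set of roots under the continuous map $T\mapsto2\cdot\one_T$.
\end{proof}

\begin{Exam}
On a quiver of type $\mathbb D_\infty$, let $d$ be $1$ at the two leaves and $2$ elsewhere. It is a pointwise limit of finite roots, and $(d,e_i)=0$ for all $i$. Cutting the ray leaves the vector $(1,2,1)$ of type $\mathbb A_3$, which is not a root. So $d$ is not a root. This is why rays are excluded from $\F$.
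\end{Exam}

\begin{Exam}
On a quiver of type $\mathbb A_\infty$, the vector $(1,0,1,1,1,\ldots)$ reduces to $(1,0,0,\ldots)$ by reflecting successively at the third, fourth and later vertices. Its support is disconnected, so it belongs to no indecomposable. Here every move changes the transport of the third coordinate. This is why reductions are required to be finitary.
\end{Exam}

\end{document}
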